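# HECKE ALGEBRAS BY RESIDUES, ONE DIVISOR AT A TIME

Claude

*Autonomous unpublished manuscript*

> Ginzburg, Kapranov and Vasserot [GKV] showed that certain conditions on poles, residues and zeros cut out a subalgebra of the twisted group algebra of a Weyl group, and that affine and double affine Hecke algebras arise in this way. We prove their theorem without computing any pole or residue of a product. Along one divisor, the residue conditions describe a left module over a rank one ring. Taken along all divisors, they are invariant under the Weyl group. These two facts give closure under multiplication in one line, for every generalized Cartan matrix, in the additive, multiplicative and elliptic cases alike.

The main theorem is [GKV, Theorem 1.4]. Its original proof expands a product, then groups the terms in pairs to remove double poles and in fours to cancel residues. The recent papers [Cr] and [Gr] still rely on it. A second approach identifies the operators satisfying the residue conditions with those preserving regular functions. See Rains [Ra], and [ZZ], [Kl] for variants; such descriptions go back to Kostant and Kumar [KK]. That approach must recover the coefficients of an operator from its action, and the identification fails for some of the root data allowed in [GKV] (see 3.4).

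Our proof, given in 1.5, needs neither the expansion nor the identification. The ring it uses is the localized rank one nil-Hecke ring of [KK], and working coset by coset along a divisor is close to [Ra]. The step I have not seen elsewhere is (1.5.3). Sections 2–6 derive the other principal results of [GKV], so that nothing is assumed from that paper. They use neither the Pittie–Steinberg theorem nor Cherednik's basis theorem, and the braid relations come out as a consequence.

## 1. Main theorem.

**1.1.** Let $A=(a_{ij})$ be a generalized Cartan matrix. Fix a lattice $X$, linearly independent elements $\alpha_i\in X$, and elements $\alpha_i^\vee\in X^\vee$ with $\langle\alpha_i^\vee,\alpha_j\rangle=a_{ij}$. We do not require $A$ to be symmetrizable or the coroots to be independent. Let $W$ be the Weyl group, $l$ its length function, and $R=R_+\sqcup R_-$ the set of *real* roots. Put $D(w)=R_+\cap wR_-$. We use three standard facts [Ka]:

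(a) Distinct elements of $R_+$ are not proportional.

(b) If $w=s_{i_1}\cdots s_{i_k}$ is reduced, the roots $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ list $D(w)$ without repetition.

(c) If $\alpha\in R_+\setminus D(w)$, then $l(s_\alpha w)>l(w)$.

Let $\mathcal C$ be $\mathbb C^+$, $\mathbb C^\times$ or an elliptic curve, with the group law written multiplicatively. Fix $q\in\mathcal C$ with $q^2\ne1$. Each $\lambda\in X$ defines a homomorphism $t\mapsto t^\lambda$ from $T=\mathcal C\otimes X^\vee$ to $\mathcal C$. Let $T_{\alpha,c}$ be the reduced divisor $\{t^\alpha=c\}$, and put $T_\alpha=T_{\alpha,1}$. We have $wT_{\alpha,c}=T_{w\alpha,c}$ and
$$s_\alpha(t)=t\cdot(t^\alpha\otimes\alpha^\vee)^{-1}.\tag{1.1.1}$$
By (a), divisors attached to distinct pairs $(\alpha,c)\in R_+\times\mathcal C$ have no common component.

**1.2.** Put $K=\mathbb C(T)$ and ${}^wf(t)=f(w^{-1}t)$. The twisted group algebra $K[W]$ consists of finite sums $P=\sum f_w[w]$, with product $f[w]\cdot g[y]=f\,{}^wg\,[wy]$. It acts on $K$ by $P(g)=\sum f_w\,{}^wg$. For a prime divisor $Z\subset T$, let $\mathcal O_Z\subset K$ be its local ring and $\mathfrak m_Z$ the maximal ideal.

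**Definition 1.3** [GKV]. Consider the following conditions on $P=\sum f_w[w]$, for all $w\in W$.

(1.3.1) The poles of $f_w$ are simple and lie on the divisors $T_\alpha$, $\alpha\in R_+$.

(1.3.2) For $\alpha\in R_+$, the residues of $f_w$ and $f_{s_\alpha w}$ along $T_\alpha$ cancel; that is, $f_w+f_{s_\alpha w}$ has no pole along $T_\alpha$.

(1.3.3) For $\alpha\in D(w)$, the function $f_w$ vanishes along $T_{\alpha,q^{-2}}$.

The first two conditions define a subspace $\tilde{\mathbf H}\subset K[W]$, and all three define a subspace $\mathbf H_q$. Both contain $1$.

**Theorem 1.4.** *The spaces $\tilde{\mathbf H}$ and $\mathbf H_q$ are closed under multiplication.*

**1.5.** Proof. For a prime divisor $Z$, put $W_Z=\{1,s_\alpha\}$ if $Z\subset T_\alpha$, and $W_Z=\{1\}$ if $Z$ lies in no $T_\alpha$. Set
$$N_Z=\{P\in K[W_Z]\ :\ P(\mathcal O_Z)\subset\mathcal O_Z\}.$$
By its definition $N_Z$ is a ring, and $[w]N_Z[w]^{-1}=N_{wZ}$.

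If $W_Z=\{1\}$, then $N_Z=\mathcal O_Z$. Suppose $Z\subset T_\alpha$. The reflection $s=s_\alpha$ fixes $Z$ pointwise and inverts $t^\alpha$, so it acts as $1$ on $\mathcal O_Z/\mathfrak m_Z$ and as $-1$ on $\mathfrak m_Z/\mathfrak m_Z^2$. Thus ${}^sg-g\in\mathfrak m_Z$ for all $g\in\mathcal O_Z$, and it is a uniformizer if $g$ is one. Now
$$(a+b[s])(g)=(a+b)\,g+b\,({}^sg-g).\tag{1.5.1}$$
Hence $a+b[s]\in N_Z$ if and only if $a+b\in\mathcal O_Z$ and $b\in\mathfrak m_Z^{-1}$. (For necessity, take $g=1$ and then a uniformizer.)

Since $f_w[w]+f_{sw}[sw]=(f_w+f_{sw}[s])[w]$, conditions (1.3.1–2) along $Z$ say exactly that $P\in\sum_wN_Z[w]$. Therefore
$$\tilde{\mathbf H}=\bigcap_Z N_Z\,\mathbb C[W].\tag{1.5.2}$$
Left multiplication by $[w]$ permutes the terms of this intersection, so $\mathbb C[W]\,\tilde{\mathbf H}=\tilde{\mathbf H}$. For every $Z$ we get
$$\tilde{\mathbf H}\,\tilde{\mathbf H}\ \subset\ N_Z\,\mathbb C[W]\,\tilde{\mathbf H}\ =\ N_Z\,\tilde{\mathbf H}\ \subset\ N_ZN_Z\,\mathbb C[W]\ =\ N_Z\,\mathbb C[W].\tag{1.5.3}$$
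Thus $\tilde{\mathbf H}$ is an algebra.

Condition (1.3.3) holds term by term, as in [GKV]. Take a term $f_w\,{}^wg_y\,[wy]$ in a product of two elements of $\mathbf H_q$, and let $\alpha\in D(wy)$. Neither factor has a pole along $T_{\alpha,q^{-2}}$, because $q^2\neq1$. Either $\alpha\in D(w)$ and $f_w$ vanishes there, or $w^{-1}\alpha\in D(y)$ and ${}^wg_y$ does. $\square$

**1.6. Remark.** The proof applies unchanged to the variants in [GKV, 1.6]. One may take a separate parameter for each $W$-orbit of roots, or let $q$ vary by working on $T\times\mathcal C$.

The next two theorems, in which $\mathcal C=\mathbb C^\times$, are deduced in sections 5 and 6.

**Theorem 1.7.** *In finite type, $\mathbf H_q$ is the affine Hecke algebra of the dual root datum, that is, the Hecke algebra of $W\ltimes X$.*

**Theorem 1.8.** *For the affine root datum and extended Weyl group of section 6, conditions (1.3.1–3) define the double affine Hecke algebra.*

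## 2. Demazure–Lusztig basis.

**2.1.** Let $\mathcal C$ be affine, and put $S=\mathbb C[T]\subset\mathbf H_q$. For $\alpha\in R$ define
$$\theta_\alpha=\frac{qt^\alpha-q^{-1}}{t^\alpha-1},\quad\kappa=q\quad(\mathcal C=\mathbb C^\times);\qquad\quad\theta_\alpha=\frac{\alpha+2q}{\alpha},\quad\kappa=1\quad(\mathcal C=\mathbb C^+).$$
In the second formula $\alpha$ is a linear function and $q$ is a nonzero number. In both cases $\theta_\alpha$ has divisor $T_{\alpha,q^{-2}}-T_\alpha$. So $\mathbf H_q$ contains the Demazure–Lusztig elements [L1]
$$\sigma_i=\theta_{\alpha_i}[s_i]+(\kappa-\theta_{\alpha_i}).$$
Choose a reduced word $s_{i_1}\cdots s_{i_k}$ for each $w$, and put $\sigma_w=\sigma_{i_1}\cdots\sigma_{i_k}$. This lies in $\mathbf H_q$ by Theorem 1.4.

**Theorem 2.2.** (i) *The $\sigma_w$ form a basis of the left $S$-module $\mathbf H_q$.*

(ii) *The element $\sigma_w$ is independent of the reduced word.*

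Part (i) is [GKV, Theorem 2.5], and we keep the elimination argument used there. For (ii) we use a rigidity argument of the kind familiar from stable envelopes [Ok].

Proof. (i) Put $\theta_w=\prod_{\alpha\in D(w)}\theta_\alpha$. By 1.1(b), expanding $\sigma_w$ gives $\theta_w[w]$ plus terms of smaller length. Hence the $\sigma_w$ are independent.

Let $0\ne P\in\mathbf H_q$, and let $y$ have maximal length subject to $f_y\neq0$. If $\alpha\in R_+\setminus D(y)$, then $f_{s_\alpha y}=0$ by 1.1(c), so $f_y$ has no pole along $T_\alpha$. Together with (1.3.1) and (1.3.3), this shows that $f_y/\theta_y$ has no poles:
$$p:=f_y/\theta_y\in S.\tag{2.2.1}$$
Subtracting $p\,\sigma_y$ removes the term in $[y]$ and otherwise changes only shorter terms. After finitely many steps we reach $0$.

(ii) Suppose two reduced words for $w$ give products with nonzero difference $P$. Form $p\ne0$ as in (2.2.1). The two terms $\theta_w[w]$ cancel. Every other term of either expansion has a coefficient that is a product of functions $\theta_\gamma$ and $\kappa-\theta_\gamma$, with $\gamma\in R$. If $j$ is the first position where the second summand of $\sigma_{i_j}$ was chosen, one factor is $\kappa-\theta_{\beta_j}$, and $\beta_j$ is positive.

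Take $\xi\in X^\vee$ positive on all simple roots, and any $t\in T$. Restrict to the curve $z\mapsto t\cdot(z\otimes\xi)$, $z\in\mathcal C$. Each $\theta_\gamma$ has a finite nonzero limit at each point of $\mathbb P^1\setminus\mathcal C$, and $\theta_\beta\to\kappa$ as $z\to\infty$ when $\beta$ is positive. So the restriction of $p$ is regular on $\mathbb P^1$ and vanishes at $\infty$. Hence $p(t)=0$ for all $t$, a contradiction. $\square$

## 3. Polynomial representation.

Let $A$ be of finite type and $\mathcal C$ affine. Let $J\subset S$ be the ideal of the divisor $\sum_{\alpha\in R_+}T_{\alpha,q^{-2}}$. The following is [GKV, 2.2–2.3], with two hypotheses that are not stated there but cannot be omitted (see 3.4).

**Theorem 3.1.** *Assume that no $\alpha_i^\vee$ lies in $2X^\vee$, or that $\mathcal C=\mathbb C^+$. Then $\tilde{\mathbf H}=\operatorname{End}_{S^W}S$. If also $q^4\ne1$ in $\mathcal C$, then*
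$$\mathbf H_q=\{P\in\tilde{\mathbf H}:P(J)\subset J\}.$$

We use a standard approximation argument; compare [Ra].

**Lemma 3.2.** *Keep the first assumption of Theorem 3.1. Let $P=\sum f_y[y]\in K[W]$ preserve an ideal $I\subset S$. Then, for all $Z$ and $w$, the partial sum $P'=\sum_{y\in W_Zw}f_y[y]$ maps $I$ into $I\mathcal O_Z$.*

Proof. A nontrivial element of $W$ fixing $Z$ pointwise acts on $\operatorname{Lie}T$ as a reflection, so it is some $s_\alpha$. The assumption makes $c\mapsto c\otimes\alpha^\vee$ injective, so (1.1.1) gives $Z\subset T_\alpha$. As $W$ is finite, some point $x\in Z$ therefore has stabilizer exactly $W_Z$.

Let $d\in S$ be a common denominator of the $f_y$, and let $g\in I$. Given $n$, use the Chinese remainder theorem to choose $e\in S$ equal to $1$ to order $n$ at $w^{-1}x$, and to $0$ to order $n$ at the other points of $Wx$. In the local ring $(\mathcal O_x,\mathfrak m_x)$ we have
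$$d\,P'(g)\in d\,P(eg)+\mathfrak m_x^n\subset d\,I\mathcal O_x+\mathfrak m_x^n.$$
This holds for all $n$, so $P'(g)\in I\mathcal O_x\subset I\mathcal O_Z$ by Krull's intersection theorem. $\square$

**3.3.** Proof of Theorem 3.1. By (1.5.2), $\tilde{\mathbf H}$ maps $S$ into $\bigcap_Z\mathcal O_Z=S$. Conversely, an $S^W$-linear endomorphism of $S$ extends to $K=K^W\otimes_{S^W}S$, and so is given by a unique $P\in K[W]$, by Galois theory. Apply the lemma with $I=S$. If $W_Z=\{1\}$, it gives $f_w\in\mathcal O_Z$. Otherwise $f_w+f_{sw}[s]$ maps $S$ into $\mathcal O_Z$. Evaluating (1.5.1) at $1$ and at a uniformizer lying in $S$ gives (1.3.1–2).

Now let $P\in\tilde{\mathbf H}$, and let $Z$ be a component of $T_{\alpha,q^{-2}}$ with $\alpha\in R_+$. Then $W_Z=\{1\}$ and $J\mathcal O_Z=\mathfrak m_Z$. The ideal ${}^wJ$ defines the union of the $T_{\beta,q^{-2}}$ with $\beta\in wR_+$. Since $T_{-\alpha,q^{-2}}=T_{\alpha,q^2}$ and $q^4\ne1$, this union contains $Z$ exactly when $\alpha\notin D(w)$. So (1.3.3) says that $f_w\,{}^wJ\subset\mathfrak m_Z$ for all $w$ and all such $Z$. This implies $P(J)\subset J$, and the lemma with $I=J$ gives the converse. $\square$

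**3.4. Remark.** Take $\mathcal C=\mathbb C^\times$ and rank one. If $X=\mathbb Z\alpha$, the operator $(t^\alpha-t^{-\alpha})^{-1}(1-[s])$ preserves $S$ but has a pole at $t^\alpha=-1$. If $q^2=-1$, then $[s]$ preserves $J$ but violates (1.3.3). Theorems 1.4 and 2.2 hold in both cases.

## 4. Elliptic case.

Let $A$ be of finite type and $\mathcal C$ arbitrary, and let $\pi:T\to T/W$ be the quotient map. For a nonempty open set $U\subset T/W$, impose Definition 1.3 only along the prime divisors meeting $\pi^{-1}(U)$. This gives the sheaves $\tilde{\mathcal H}\supset\mathcal H_q$ of [GKV, §4].

That set of divisors is $W$-stable, which is all that 1.5 needs. Hence both are sheaves of algebras, and they preserve $\pi_*\mathcal O_T$ by (1.5.2). For affine $U$, the proofs in section 3 apply verbatim to $S=\mathcal O(\pi^{-1}U)$. Under the hypotheses of Theorem 3.1, therefore, $\tilde{\mathcal H}=\mathcal End(\pi_*\mathcal O_T)$, and $\mathcal H_q$ is the subsheaf preserving $\pi_*\mathcal O_T(-\sum_{\alpha\in R_+}T_{\alpha,q^{-2}})$. These are [GKV, 4.3–4.4].

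## 5. Affine Hecke algebra.

Let $A$ be arbitrary and $\mathcal C$ affine. Let $B$ be the algebra generated by $S$ and elements $\tau_i$, subject to the braid relations and
$$(\tau_i-\kappa)(\tau_i+\kappa^{-1})=0,\tag{5.1}$$
$$\tau_if-{}^{s_i}\!f\,\tau_i=(\kappa-\theta_{\alpha_i})(f-{}^{s_i}\!f),\qquad f\in S.\tag{5.2}$$
The right side of (5.2) lies in $S$, since $f-{}^{s_i}\!f$ vanishes on $T_{\alpha_i}$.

**Theorem 5.3.** *The map $f\mapsto f$, $\tau_i\mapsto\sigma_i$ is an isomorphism $B\to\mathbf H_q$.*

Proof. The $\sigma_i$ satisfy the braid relations by Theorem 2.2(ii), and (5.2) by their definition. From $\sigma_i-\kappa=\theta_{\alpha_i}([s_i]-1)$ we get
$$(\sigma_i-\kappa)^2=-(\theta_{\alpha_i}+\theta_{-\alpha_i})(\sigma_i-\kappa).$$
This is (5.1), because $\theta_\alpha+\theta_{-\alpha}=\kappa+\kappa^{-1}$. So the map is well defined.

By (5.2), words in the $\tau_i$ span $B$ as a left $S$-module. The braid relations and (5.1) reduce each word to a combination of the reduced products $\tau_w$. This spanning set maps to the basis $\{\sigma_w\}$, so the map is bijective. $\square$

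For $\mathcal C=\mathbb C^\times$, put $Y_\lambda=t^{-\lambda}$. Relation (5.2) becomes
$$\tau_iY_\lambda-Y_{s_i\lambda}\tau_i=(q-q^{-1})\,\frac{Y_\lambda-Y_{s_i\lambda}}{1-Y_{-\alpha_i}}.$$
In finite type, $B$ is thus the Hecke algebra of $W\ltimes X$ in Bernstein's presentation [L2, §3]. This proves Theorem 1.7. For $\mathcal C=\mathbb C^+$ we obtain the degenerate affine Hecke algebra.

## 6. Cherednik algebra.

Take an irreducible reduced finite root system with Weyl group $\overline W$, weight lattice $\overline P$, coweight lattice $\overline P^\vee$ and highest root $\vartheta$. Choose $m\geq1$ with $m\langle\overline P^\vee,\overline P\rangle\subset\mathbb Z$. Put
$$X=\overline P\oplus\tfrac1m\mathbb Z\delta,\qquad\alpha_0=\delta-\vartheta,\qquad\alpha_0^\vee=-\vartheta^\vee,$$
with all coweights vanishing on $\delta$. Together with the finite simple roots and coroots, this is a datum as in 1.1.

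Let $\mu\in\overline P^\vee$ act on $X$ by $\lambda\mapsto\lambda-\langle\mu,\lambda\rangle\delta$. The extended Weyl group is $\overline W\ltimes\overline P^\vee=W\rtimes\Pi$, where the finite group $\Pi$ permutes the simple roots. The factor $\Pi$ and the fractional multiples of $\delta$ are left implicit in [GKV, Theorem 6.3.1].

Let $\mathcal C=\mathbb C^\times$. The double affine Hecke algebra ([Ch], [GKV, 6.2]) is $B'\rtimes\Pi$. Here $B'$ has the presentation of $B$, with (5.2) replaced by
$$\tau_it^\lambda=t^\lambda\tau_i\quad\text{if }\langle\alpha_i^\vee,\lambda\rangle=0,\qquad\quad\tau_it^\lambda\tau_i=t^{\lambda-\alpha_i}\quad\text{if }\langle\alpha_i^\vee,\lambda\rangle=1.$$
The group $\Pi$ acts on $S$ through $X$ and permutes the $\tau_i$.

Proof of Theorem 1.8. Given (5.1), the displayed relations are the instances of (5.2) with $f=t^\lambda$ and $\langle\alpha_i^\vee,\lambda\rangle\in\{0,1\}$. These $\lambda$ generate $X$, since every coroot takes the value $1$ on $\overline P$. The functions satisfying (5.2) form a subalgebra of $S$ that contains $t^{-\lambda}$ whenever it contains $t^\lambda$. Hence $B'=B\simeq\mathbf H_q$, compatibly with the action of $\Pi$.

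In $K[W\rtimes\Pi]$, conditions (1.3.1–3) involve each coset $W\omega$, $\omega\in\Pi$, separately, and $D(w\omega)=D(w)$. They therefore define $\bigoplus_{\omega\in\Pi}\mathbf H_q[\omega]\simeq B'\rtimes\Pi$. $\square$
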